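# How Many Principal Components Can Be Used to Test the Equality of Covariance Operators?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The test of Fremdt, Horváth, Kokoszka and Steinebach compares the covariance operators of two functional samples on a fixed number $p$ of empirical principal components. We let $p$ grow with the total sample size $n$. Under moment and spectral conditions, the chi-square approximation holds if and only if $p=o(n^{1/3})$. For independent scores, an explicit transformation of the statistic restores the approximation for $p=o(n^{1/2}/\log n)$ under polynomial eigenvalue decay, and for $p=o(n^{1/2})$ under geometric decay. The normalizing matrix is singular once $p\ge\sqrt{2n}$. The spectral condition can be removed for Gaussian curves, but not in general.

## 1 Introduction

Inference for samples of curves usually begins with a projection on the leading functional principal components (FPC's). For comparing two covariance operators, Panaretos et al. (2010) used this approach with Gaussian curves. Fremdt et al. (2011) removed the Gaussian assumption by studentizing with an empirical fourth moment matrix. They showed that for fixed $p$ their statistic has a chi-square limit with $p(p+1)/2$ degrees of freedom. A test with fixed $p$ misses differences in the remaining components. Norm based tests avoid this, at the price of a limit law that must be estimated; see Paparoditis and Sapatinas (2016) and Boente et al. (2018).

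Fremdt et al. (2014) allowed a growing number of projections in problems concerning means. For covariances, the closest work we know is Zhou et al. (2025), which assumes eigenvalues of order $j^{-a}$, $a>1$, with regular spacings. For fully observed curves it treats a non-standardized statistic with $p=o(n^{1/(2a+2)})$. Its chi-square test, which uses sample splitting and also covers noisy discrete observations, allows $p$ up to order $n^{1/(2a+6)}$. These exponents are below $1/4$ and $1/8$.

We find the exact range for the original statistic, with fully observed curves and no sample splitting. The critical exponent is $1/3$, whatever the value of $a$. A correction raises it to $1/2$, which is the largest possible.

The statistic is of Hotelling's type. Sharp dimension thresholds for Gaussian likelihood ratio tests are given by He et al. (2021). Hotelling's statistic for large matrices with independent entries is studied by Pan and Zhou (2011) and Li et al. (2026). Those results do not apply here, because our coordinates are products of scores and the basis is estimated from the same data. To control the basis we use the relative perturbation approach of Jirak and Wahl (2023) and Wahl (2019).

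Section 2 contains the assumptions and Section 3 the results. Section 4 shows the effect of the correction on a published data analysis. The proofs are in Section 5.

## 2 Preliminaries

Let $X_1,\dots,X_N$ and $X_1^*,\dots,X_M^*$ be two independent random samples in $L_2[0,1]$, with arbitrary means and with covariance operators $C$ and $C^*$. We test $H_0: C=C^*$. Throughout,
$$n=N+M\to\infty,\qquad \theta=N/n\to\Theta\in(0,1),\qquad p=p(n)\ge1,\qquad d=p(p+1)/2.$$
For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm and $\|\cdot\|_{op}$ the operator norm. We write $|\cdot|$ for the norm of a vector and $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

Under $H_0$, let $\lambda_1\ge\lambda_2\ge\dots$ and $\varphi_1,\varphi_2,\dots$ be the eigenvalues and eigenfunctions of $C$. The standardized scores of a curve $X$ are $\xi_j=\lambda_j^{-1/2}\langle X-EX,\varphi_j\rangle$, defined for $\lambda_j>0$.

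**Assumption A.** There are $c_0,c_1>0$ such that, in both populations and for every symmetric matrix $A$ with finitely many nonzero entries,
$$c_0\|A\|\le\|\xi^TA\xi-\operatorname{tr}A\|_2,\qquad \|\xi^TA\xi-\operatorname{tr}A\|_4\le c_1\|A\|.$$

We say that *the scores are independent* if $\xi_1,\xi_2,\dots$ are independent within each population. In that case Assumption A means that $\sup_jE\xi_j^8<\infty$ and $\inf_j\operatorname{Var}\xi_j^2>0$. The assumption is preserved by rotations of $\xi$ and by mixing laws that satisfy it with the same constants, so it also allows dependent scores. The two populations may have different fourth moments.

Put
$$\nu=\frac{\lambda_p+\lambda_{p+1}}2,\qquad r_p=\sum_j\frac{\lambda_j}{|\lambda_j-\nu|}.$$
This is a version of the relative rank of Jirak and Wahl (2023).

**Assumption B.** $\lambda_p>\lambda_{p+1}$, $\ \sum_{k>p}\lambda_k=O(p\lambda_p)$, and $r_p=o(\sqrt n)$.

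Since $r_p\ge p$, Assumption B implies $p^2=o(n)$. It covers the following cases.

- For fixed $p$ it only requires $\lambda_p>\lambda_{p+1}$.
- If $\sup_j\lambda_{j+1}/\lambda_j<1$, then $r_p=O(p)$, and it holds for $p=o(\sqrt n)$.
- If $\lambda_j\asymp j^{-a}$ and $\lambda_j-\lambda_{j+1}\ge cj^{-a-1}$ with $a>1$, it holds for $p=o(\sqrt n/\log n)$. Indeed, the $j$th term of $r_p$ is $O(p/|j-p-\frac12|)$ for $j\le2p$ and $O((p/j)^a)$ for $j>2p$.

## 3 The test and its asymptotic behavior

Let $\hat C$ and $\hat C^*$ be the sample covariance operators, with divisors $N$ and $M$. Let $\hat\varphi_1,\dots,\hat\varphi_p$ be the leading eigenfunctions of $\hat C_\circ=\theta\hat C+(1-\theta)\hat C^*$. Number all curves by $i=1,\dots,n$. Let $\hat\pi_i\in\mathbb R^p$ contain the projections on the $\hat\varphi_j$ of the $i$th curve, centered at the mean of its own sample.

Denote by $\hat v$ the difference of the two sample averages of $\operatorname{vech}(\hat\pi_i\hat\pi_i^T)$, and by $\hat L_1,\hat L_2$ the two empirical covariance matrices of these vectors. With $\hat L=(1-\theta)\hat L_1+\theta\hat L_2$, the statistic of Fremdt et al. (2011) is
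$$\hat T=\frac{NM}n\hat v^T\hat L^{-1}\hat v=\sup_{b\in\mathbb R^d}\Big\{2\sqrt{NM/n}\;b^T\hat v-b^T\hat Lb\Big\}.\tag{1}$$
We use the supremum as the definition when $\hat L$ is singular, which is always the case if $d>n-2$.

Write $Y\approx\chi_d^2$ if $\sup_x|P(Y\le x)-P(\chi^2_d\le x)|\to0$. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *Under $H_0$ and Assumptions A and B,*
$$\hat T\approx\chi^2_d\quad\text{if and only if}\quad p^3/n\to0.$$
*If $\liminf p^3/n\ge c\in(0,\infty]$, the rejection probability of the nominal level $\alpha$ test has lower limit at least $\Phi(\Phi^{-1}(\alpha)+c/4)$. In particular, it tends to one when $p^3/n\to\infty$.*

The correction is the increasing function
$$\Psi=\psi_1+\psi_2,\qquad \psi_1(x)=\frac{(1-\theta)x}{1+(1-\theta)x/N},\qquad\psi_2(x)=\frac{\theta x}{1+\theta x/M}.$$
It depends only on the sample sizes. For $N=M$ it is the familiar transformation $x/(1+x/n)$.

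**Theorem 2.** *Under the conditions of Theorem 1, if the scores are independent, then*
$$\Psi(\hat T)\approx\chi^2_d.$$
*If also $p^3/n\to c\in(0,\infty)$, then $(\hat T-d)/\sqrt{2d}$ converges in distribution to $N(\kappa c/4,1)$, where $\kappa=(1-\Theta)^2/\Theta+\Theta^2/(1-\Theta)$.*

The next result shows when the spectral condition can be dropped. Part (i) uses the left-sphericity argument of Läuter et al. (1998).

**Theorem 3.** *Suppose that $H_0$ holds.*

*(i) If both samples are Gaussian, $p\le\operatorname{rank}C$ and $d\le n-2$, then the law of $\hat T$ depends only on $(N,M,p)$. Over this whole range, $\hat T\approx\chi_d^2$ if and only if $p^3/n\to0$. Moreover, $\Psi(\hat T)\approx\chi^2_d$ whenever $p^2/n\to0$.*

*(ii) Replace the $\hat\varphi_j$ by orthonormal functions in the closure of the range of $C$ that are independent of the samples, such as the FPC's of a pilot sample. Then Theorems 1 and 2 hold with $p^2/n\to0$ in place of Assumption B.*

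*(iii) There are populations with independent scores, satisfying Assumption A and $\lambda_1=\lambda_2$, for which neither $\hat T$ nor $\Psi(\hat T)$ has a $\chi_1^2$ limit when $p=1$.*

Letting $p$ grow makes the tests consistent against every fixed alternative.

**Theorem 4.** *Suppose that $C\ne C^*$, that the norms of $X_1$ and $X_1^*$ have finite fourth moments, that $p\to\infty$ and that $p^2/n\to0$. Then the tests based on $\hat T$ and $\Psi(\hat T)$ reject with probability tending to one.*

We do not obtain a limit law when $p$ is of exact order $\sqrt n$, although Theorem 3(i) allows exact Monte Carlo calibration there for Gaussian curves. Assumption A requires eight moments, whereas four suffice for fixed $p$. It also excludes infinite-dimensional non-Gaussian scale mixtures, and it does not follow from the moment conditions of Zhou et al. (2025).

## 4 The medfly data revisited

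Table 3 of Fremdt et al. (2011) gives P-values for relative egg-laying curves, with $N=256$ and $M=278$. Since $\Psi$ depends only on $N$ and $M$, the corrected test can be recovered approximately from those values.

| $p$ | published P-value | $\hat T$ | $\Psi(\hat T)$ | corrected P-value |
|---|---|---|---|---|
| 3 | 0.06% | 24 | 23 | 0.1% |
| 11 | 5.32% | 86 | 74 | 24% |
| 12 | 3.21% | 103 | 86 | 25% |
| 15 | 3.80% | 149 | 116 | 58% |

The rejection at $p=3$ is unaffected. At $p=11$ and $12$, which explain 85–90% of the variance, the borderline evidence disappears. This is only an illustration, as we have not checked the assumptions on these data.

## 5 Proofs of the results of Section 3

Until the proof of Theorem 3 we assume $H_0$ and Assumptions A and B. The symbol $\lesssim$ hides constants independent of $n$ and $p$.

Let $I_1,I_2$ be the index sets of the samples, with sizes $n_1,n_2$ and indicator vectors $\mathbf 1_1,\mathbf 1_2$. Put $w_i=\sqrt{NM/n}/N$ on $I_1$ and $w_i=-\sqrt{NM/n}/M$ on $I_2$. Then $\sum w_i=0$, $\sum w_i^2=1$ and $w_i^2\asymp1/n$.

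We use the $\varphi_j$ with $\lambda_j>0$ as coordinates, and $P$ denotes the projection on the first $p$ of them. Let $\xi_i$ now be the score sequence of the $i$th curve, and set
$$\Lambda=\operatorname{diag}(\lambda_j),\quad\Gamma=\operatorname{diag}(\max(\lambda_j,\nu)),\quad W=\Lambda\Gamma^{-1},\quad\eta_i=W^{1/2}\xi_i.$$
The $i$th curve minus its expectation is $\Gamma^{1/2}\eta_i$. We have $W\preceq I$, $WP=P$ and $\operatorname{tr}W\lesssim p$. Define
$$Z_i=w_i(\eta_i\eta_i^T-W),\qquad z_i=PZ_iP,\qquad\mathcal S=\sum Z_i\otimes Z_i.$$
The $z_i$ lie in the $d$-dimensional space $\mathbb S$ of symmetric $p\times p$ matrices. Assumption A gives
$$\|\langle Z_i,A\rangle\|_4\lesssim n^{-1/2}\|W^{1/2}AW^{1/2}\|,\qquad E\|Z_i\|^4\lesssim p^4/n^2.\tag{2}$$

Fix $y\in\{\mathbf 1_1,\mathbf 1_2,\mathbf 1\}$ and consider the ridge regression of $y$ on the $z_i$, with penalty $\delta=1/n$:
$$S=\sum z_i\otimes z_i,\quad L=ES,\quad G=(S+\delta I)^{-1},\quad H=(h_{ij})=(\langle z_i,Gz_j\rangle),$$
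$$\ell=\sum y_iz_i,\quad\hat A=G\ell,\quad Q=y^THy,\quad e=(I-H)y,\quad R=\sum e_iZ_i.$$
Here $0\preceq H\preceq I$, and the eigenvalues of $L$ are bounded away from zero and infinity.

A subscript $-i$ means that observation $i$ is deleted, with the weights unchanged. The symbol $E_i$ denotes integration over that observation only. Put $a_i=\langle z_i,G_{-i}z_i\rangle$, $t_i=\langle z_i,\hat A_{-i}\rangle$ and $\rho_i=y_i-t_i$. The Sherman–Morrison formula gives
$$Gz_i=\frac{G_{-i}z_i}{1+a_i},\quad h_{ii}=\frac{a_i}{1+a_i},\quad e_i=\frac{\rho_i}{1+a_i},\quad \hat A-\hat A_{-i}=\rho_iGz_i,\tag{3}$$
$$Q-Q_{-i}=2y_it_i-t_i^2+h_{ii}\rho_i^2.\tag{4}$$
We often use the Efron–Stein inequality $E\|F-EF\|^2\le\sum_iE\|F-F_{-i}\|^2$.

Set $\beta=p^4/n$ in general, and $\beta=p^3/n$ if the scores are independent. Finally, let $s^2=p+\beta$ and $\varepsilon=r_p/\sqrt n\to0$.

We need two published results on i.i.d. vectors $x_1,\dots,x_m\in\mathbb R^k$.

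- **Oliveira (2016).** If $\Sigma=Ex_1x_1^T$ and $\|u^Tx_1\|_4^2\le h\,u^T\Sigma u$ for all $u$, then $m^{-1}\sum x_ix_i^T\succeq(1-7h\sqrt{(k+2t)/m})\Sigma$ with probability at least $1-2e^{-t}$.
- **Tikhomirov (2018).** If $x_1$ is centered with identity covariance, $\sup_{|u|=1}E(u^Tx_1)^4\le h$ and $2k\le m\le3k$, then $\|\sum x_ix_i^T\|_{op}\le C_h(m+\max|x_i|^2)$ with probability at least $1-1/k$.

**Lemma 1.** *(a) For some $c>0$ and large $n$, $S\succeq cI$ with probability at least $1-2e^{-cn}$. Also $E\|G\|_{op}^k\lesssim1$ for every $k$, and $E\|\hat A\|^4\lesssim p^4$. These bounds persist if up to four observations are deleted. Consequently*
$$Ea_i^2+Et_i^4+E\|G_{-i}z_i\|^4\lesssim p^4/n^2,\qquad E\rho_i^4\lesssim1.$$

*(b) $\|\sum w_i^2\eta_i\eta_i^T\|_{op}=O_P(1)$, $\ \|\sum Z_i^2\|_{op}=O_P(p)$ and $\|\mathcal S\|_{op}=O_P(1)$.*

*(c) For a deterministic symmetric operator $\mathcal G$ on $\mathbb S$, $\operatorname{Var}\langle z_i,\mathcal Gz_i\rangle\lesssim\beta\|\mathcal G\|_{op}^2/n$.*

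**Proof.** (a) Apply Oliveira's bound to the first sample, using $d=o(n)$. On the exceptional event use $\|G\|_{op}\le n$ and $\|\hat A\|^2\le n\|G\|_{op}$. The remaining claims follow from $E\|\ell\|^4\lesssim p^4$ and (2).

(b) By (2), the first two matrices have expectations of operator norm $O(1)$ and $O(p)$. Their fluctuations have Hilbert–Schmidt norm $O_P(p/\sqrt n)$ and $O_P(p^2/\sqrt n)$.

For $\mathcal S$ it suffices to treat one sample. Put $Y_i=Z_i/w_i$, $i\in I_1$. Since $\|Y_i\|\le2\operatorname{tr}W+|\operatorname{tr}Y_i|$ and $\|\operatorname{tr}Y_i\|_4\lesssim\sqrt p$, we have $\max\|Y_i\|^2=O_P(p^2+p\sqrt n)=O_P(n)$.

Let $k=\lfloor N/2\rfloor$. Let $\mathcal J$ map Hilbert–Schmidt matrices to $\mathbb R^k$ through independent $N(0,1/k)$ coefficients, independent of the data. With probability tending to one, $|\mathcal JY_i|\le2\|Y_i\|$ for all $i$, and
$$\Big\|\sum Y_i\otimes Y_i\Big\|_{op}\le2\Big\|\sum \mathcal JY_i\otimes\mathcal JY_i\Big\|_{op}.$$
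Both facts follow from concentration of $\chi_k^2$. For the second, apply it to $\sum c_iY_i$, where $(c_i)$ is a top eigenvector of the Gram matrix.

Chevet's inequality gives
$$E\sup_{|u|=1}\|W^{1/2}(\mathcal J^Tu)W^{1/2}\|\le1+\operatorname{tr}W/\sqrt k\lesssim1.$$
Thus, outside an event of arbitrarily small probability, the marginals of $\mathcal JY_i$ have uniformly bounded fourth moments given $\mathcal J$. Add independent Gaussian vectors of bounded covariance to make the covariance a constant multiple of the identity. These vectors contribute $O_P(n)$ both to the squared norms and to the operator norm. Tikhomirov's bound now gives $\|\sum Y_i\otimes Y_i\|_{op}=O_P(n)$.

(c) The general case follows from (2). For independent scores we allow any $\pi=\sum_kv_k\xi_k$ with $\sum v_kv_k^T=I_p$, as this is needed later. Let $f(\pi)=\langle\pi\pi^T-I,\mathcal G(\pi\pi^T-I)\rangle$ with $\|\mathcal G\|_{op}\le1$.

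For a quartic polynomial $\phi$ and $|x|\le2$, Taylor's formula gives $\operatorname{Var}\phi(\xi_k)\lesssim\sum_{m=1}^4\phi^{(m)}(x)^2$. Average this over the law of $\xi_k$ on $[-2,2]$, which has mass at least $3/4$. The Efron–Stein inequality then yields
$$\operatorname{Var}f\lesssim\sum_{m=1}^4\sum_kE(\partial^m f/\partial\xi_k^m)^2.$$
The $m$th derivative of $f$ in $\pi$ has norm $\lesssim(|\pi|+\sqrt p)^{4-m}$. For $m=1$ use $\sum v_kv_k^T=I_p$, and for $m\ge2$ use $\sum|v_k|^{2m}\le p$. This gives $\operatorname{Var}f\lesssim p^3$. ∎

The next lemma controls linear functionals of $e$ and $\hat A$.

**Lemma 2.** *Let $g_i$ be a centered function of the $i$th observation, and let $A\in\mathbb S$ be deterministic, with $\sqrt n\|g_i\|_4+\|A\|\le\sigma$. Put $F=e^Tg+\langle\hat A,A\rangle$ and $\phi_i=((I-H)g)_i+\langle z_i,GA\rangle$. Then*
$$F-F_{-i}=\rho_i\phi_i,\qquad E(F-F_{-i})^2\lesssim\sigma^2/n,\qquad(EF)^2\lesssim\beta\sigma^2.$$
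*The same holds with one observation deleted.*

**Proof.** With $\Pi=G(A-\sum g_jz_j)$ we have $\phi_i=g_i+\langle z_i,\Pi\rangle$ and $F=\sum y_i\phi_i$. Put $\phi_i^-=g_i+\langle z_i,\Pi_{-i}\rangle$. Then $\Pi=\Pi_{-i}-\phi_i^-Gz_i$, so (3) gives $\phi_i=\phi_i^-/(1+a_i)$ and $F-F_{-i}=\rho_i\phi_i$.

Next,
$$E_i(\phi_i^-)^4\lesssim(\sigma+\|\Pi_{-i}\|)^4/n^2,\qquad E_i\rho_i^4\lesssim1+\|G_{-i}\|_{op}^2,$$
and $\|\Pi_{-i}\|\le\sigma\|G_{-i}\|_{op}+\|G_{-i}\|_{op}^{1/2}|g_{-i}|$ with $E|g|^4\le\sigma^4$. The second assertion follows from Lemma 1(a).

Since $E_i\phi_i^-=0$, the mean $E_i\phi_i$ is the conditional covariance of $\phi_i^-$ and $1/(1+a_i)$. The function $1/(1+a)$ is 1-Lipschitz on $[0,\infty)$. Lemma 1(c) therefore gives $|E\phi_i|\lesssim\sigma\sqrt\beta/n$. ∎

We can now expand $Q$. Let $U=\sum_{i\ne j}y_iy_j\langle z_i,L^{-1}z_j\rangle$, so that $EU=0$ and $EU^2\lesssim d$.

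**Lemma 3.** *(a) $E\|\hat A-L^{-1}\ell\|^2\lesssim p^4/n$.*

*(b) $Q=\sum y_iEh_{ii}+U+b+o_P(p)$, where $b$ is deterministic, $|b|\lesssim\beta$ and $b\ge-o(p^4/n)$.*

*(c) For $y=\mathbf 1$, we have $\sum Eh_{ii}=d+o(1)$ and $d+U+o_P(p)\approx\chi^2_d$. If $p\to\infty$, then $U/\sqrt{2d}$ is asymptotically standard normal.*

*(d) For independent scores, $\sum_{i\in I_a}Eh_{ii}=\psi_a(d_*)+O(p)$, where $d_*=\Psi^{-1}(d)$.*

**Proof.** (a) By (3), the $i$th increment of $\hat A-L^{-1}\ell$ is
$$y_i(G_{-i}-L^{-1})z_i-\{y_ih_{ii}+(1-h_{ii})t_i\}G_{-i}z_i.$$
Write $G_{-i}-L^{-1}=G_{-i}(L-S_{-i}-\delta I)L^{-1}$. Lemma 1(a) and (2) give $E\|G_{-i}-L^{-1}\|^2\lesssim p^4/n$. Using $h_{ii}^2\le a_i$, both terms of the increment have second moment $\lesssim p^4/n^2$. Lemma 2 gives $\|E\hat A\|^2\lesssim\beta$, and the Efron–Stein inequality proves (a). The argument also applies with one observation deleted and $L$ unchanged.

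(b) By (4), the $i$th increment of $Q-U$ is
$$2y_i\langle z_i,\hat A_{-i}-L^{-1}\ell_{-i}\rangle+O(a_i+t_i^2).$$
Hence $\operatorname{Var}(Q-U)\lesssim p^4/n=o(p^2)$, and it remains to compute $EQ$.

For $i\neq j$ put $a_{kl}=\langle z_k,G_{-ij}z_l\rangle$, $k,l\in\{i,j\}$. The Woodbury formula gives
$$h_{ij}=\frac{a_{ij}}{(1+a_{ii})(1+a_{jj})-a_{ij}^2}=\frac{a_{ij}}{(1+a_{ii})(1+a_{jj})}+O(|a_{ij}|^3).$$
By (2), $E|a_{ij}|^3\lesssim p^3/n^3$. For deterministic $\mathcal G\succeq0$ define
$$q_i(\mathcal G)=E\frac{z_i}{1+\langle z_i,\mathcal Gz_i\rangle},\qquad c_{ij}(\mathcal G)=\langle q_i(\mathcal G),\mathcal Gq_j(\mathcal G)\rangle.$$
Then
$$EQ=\sum y_iEh_{ii}+b+O(p^3/n),\qquad b=\sum_{i\ne j}y_iy_jEc_{ij}(G_{-ij}).\tag{5}$$
The covariance argument of Lemma 2 gives $\|q_i(\mathcal G)\|\lesssim\|\mathcal G\|_{op}\sqrt\beta/n$. Thus $|b|\lesssim\beta$.

For the lower bound we compare $b$ with a square. A similar positivity appears, for independent entries, in Li et al. (2026). Let $G_0$ be $G$ with two observations deleted from each sample. Every $G_{-ij}$ has the law of an operator $G'$ obtained from $G_0$ by restoring two of these observations, say $k$ and $l$. We have
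$$\|G_0-G'\|_{op}\le\|G_0\|_{op}^2(\|z_k\|^2+\|z_l\|^2),\qquad\|q_i(G_0)-q_i(G')\|\lesssim p^2n^{-3/2}\|G_0-G'\|_{op}.$$
Replacing all $G_{-ij}$ by $G_0$ therefore changes $b$ by $O(p^6/n^2)=o(p^4/n)$. Finally, $\sum_{i,j}y_iy_jc_{ij}(G_0)\ge0$, and the diagonal terms have total expectation $O(p^4/n^2)$.

(c) The first claim follows from $\sum h_{ii}=d-\delta\operatorname{tr}G$. For the others we may assume, by passing to subsequences, that $p$ is constant or $p\to\infty$.

Put $u_i=L^{-1/2}z_i$, with covariance $\Sigma_i$. Then $\sum\Sigma_i=I$ and $\|\Sigma_i\|_{op}\lesssim1/n$. For constant $p$, Lyapunov's theorem and $\sum\|u_i\|^2\to d$ in probability give the $\chi_d^2$ limit.

For $p\to\infty$, write $U=2\sum_j\langle u_j,V_j\rangle$ with $V_j=\sum_{i<j}u_i$. This is a martingale with variance $2d(1+O(1/n))$. The fourth moments of its increments sum to $O(d^2/n)$. Also $\operatorname{Var}\langle V_j,n\Sigma_jV_j\rangle\lesssim d+d^2/n\lesssim d$, so its predictable variance has standard deviation $O(\sqrt d)$. The martingale central limit theorem applies.

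(d) With $\pi$ as in Lemma 1(c),
$$\operatorname{Var}(\pi^TA\pi)=2\|A\|^2+\sum_k(E\xi_k^4-3)(v_k^TAv_k)^2.$$
So the covariance of $z_i/w_i$ differs from $2I$ by $O(p)$ in trace norm. Hence $E_ia_i=w_i^2\{2\operatorname{tr}G_{-i}+O(p\|G_{-i}\|_{op})\}$.

Since $0\le\operatorname{tr}G_{-i}-\operatorname{tr}G\le a_i\|G_{-i}\|_{op}$, we have $\operatorname{Var}(\operatorname{tr}G)\lesssim p^4/n\lesssim p^2$. With $x_0=2E\operatorname{tr}G$, it follows that $\|E_ia_i-w_i^2x_0\|_2\lesssim p/n$. Expand $a_i/(1+a_i)$ to second order around $E_ia_i$. The remainder has expectation $\lesssim\beta/n\lesssim p/n$, so
$$\sum_{i\in I_a}Eh_{ii}=\psi_a(x_0)+O(p),\qquad d-\delta x_0/2=\Psi(x_0)+O(p).\tag{6}$$
Now $x_0\lesssim d$, and $\Psi'=1+o(1)$ on intervals $[0,O(d)]$. Thus $x_0=d_*+O(p)$. ∎

The next three lemmas deal with the estimated basis. The first shows that $\hat A$ and $R$ act on sums of independent matrices as if their operator norms were $O(s)$.

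**Lemma 4.** *Let $Y_i$ be a centered Hilbert–Schmidt matrix depending only on the $i$th observation, and put $\tau^2=\sum(E\|Y_i\|^4)^{1/2}$. For $F\in\{\hat A,R\}$,*
$$\Big\|F\sum Y_i\Big\|=O_P(s\tau).$$

**Proof.** Let $u$ be a deterministic unit vector. Lemma 2 applies to $\varphi_k^TFu$ with $\sigma^2\lesssim W_k$, and it also gives $\|EF\|^2\lesssim\beta$. Summing over $k$,
$$E|Fu|^2\lesssim s^2,\qquad\sum_jE|(F-F_{-j})u|^2\lesssim p.\tag{7}$$
The same bounds hold for $F_{-i}$. For $i\ne j$, centering gives
$$E\langle F_{-i}Y_i,F_{-j}Y_j\rangle=E\langle(F_{-i}-F_{-ij})Y_i,(F_{-j}-F_{-ij})Y_j\rangle.$$
Applying (7) to the columns of $Y_i$, conditionally on observation $i$, yields $E\|\sum F_{-i}Y_i\|^2\lesssim s^2\tau^2$.

By Lemma 2, $F-F_{-i}=\rho_iF_i$. Here $F_i=Gz_i$ for $F=\hat A$, and $F_i=Z_i-\sum_jh_{ij}Z_j$ for $F=R$. In the first case $GSG\preceq G$ gives $\sum|F_iu|^2\le p\|G\|_{op}$ for all unit $u$. In the second case $\sum|F_iu|^2\le\sum|Z_iu|^2$. Thus $\|\sum F_i^2\|_{op}=O_P(p)$ by Lemma 1, and
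$$\Big\|\sum\rho_iF_iY_i\Big\|^2\le\Big\|\sum F_i^2\Big\|_{op}\sum\rho_i^2\|Y_i\|^2=O_P(p\tau^2).\qquad∎$$

Let $\bar\eta_{(i)}$ be the mean of the $\eta_j$ over the sample containing $i$. Put
$$\omega_j=\frac{\Gamma_j}{|\lambda_j-\nu|},\quad\Omega=\operatorname{diag}(\omega_j),\quad D_0=\frac1n\sum(\eta_i\eta_i^T-W).$$
Then $\operatorname{tr}(\Omega W)=r_p$. For $l\le p<k$ define
$$(B_0)_{kl}=\gamma_{kl}(D_0)_{kl},\qquad\gamma_{kl}=\frac\nu{\lambda_l-\lambda_k}\le\min(\omega_k,\omega_l),$$
and let the other entries of $B_0$ be zero.

**Lemma 5.** *With probability tending to one, the $\hat\pi_i$ are a common invertible linear image of the vectors $J^T(\eta_i-\bar\eta_{(i)})$, where $J=P+B$ and $B=BP$. Moreover,*
$$\|B\|=O_P(\varepsilon),\qquad\|B\hat A\|+\|RB\|=O_P(\varepsilon s),\qquad\operatorname{tr}\{R(B-B_0)\hat A\}=o_P(s^2).$$
*The first two bounds also hold for $B_0$.*

**Proof.** Write $\hat C_\circ=\Gamma^{1/2}(W+D)\Gamma^{1/2}$, where $D=D_0-n^{-1}\sum\bar\eta_{(i)}\bar\eta_{(i)}^T$. Put $\tilde D=\Omega^{1/2}D\Omega^{1/2}$ and define $\tilde D_0$ likewise. Second moments give
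$$\|\tilde D_0\|=O_P(\varepsilon),\qquad\|\tilde D-\tilde D_0\|=O_P(r_p/n).\tag{8}$$
We work on the event $\|\tilde D\|\le1/4$.

Let $\operatorname{av}$ denote the average over the circle $|\zeta|=\nu$, and introduce the diagonal matrices
$$K=\Gamma(\Lambda-\zeta)^{-1}\Omega^{-1},\qquad\Xi=K\Omega^{1/2},\qquad\Xi'=\zeta(\Lambda-\zeta)^{-1}\Omega^{-1/2}P.$$
We have $\|K\|_{op}\le1$. Since $\operatorname{av}|\lambda-\zeta|^{-2}=|\lambda^2-\nu^2|^{-1}$, also
$$\operatorname{av}|\Xi'_j|^2\le\operatorname{av}|\Xi_j|^2\le1.\tag{9}$$
Furthermore,
$$\Gamma^{1/2}(\hat C_\circ-\zeta)\Gamma^{-1/2}=(\Lambda-\zeta)\Omega^{1/2}(I+K\tilde D)\Omega^{-1/2}.$$
This remains invertible when $D$ is replaced by $tD$, $0\le t\le1$. By continuity, exactly $p$ eigenvalues of $\hat C_\circ$ lie outside the circle. Their spectral projection is $\hat P=I+\operatorname{av}\zeta(\hat C_\circ-\zeta)^{-1}$.

Set $J=\Gamma^{1/2}\hat P\Gamma^{-1/2}P$. Then
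$$B=-\operatorname{av}\,\Xi\,\tilde D(I+K\tilde D)^{-1}\Xi'=-\operatorname{av}\,\Xi\tilde D\Xi'+\operatorname{av}\,\Xi\tilde D(I+K\tilde D)^{-1}K\tilde D\Xi'.\tag{10}$$
A residue calculation shows that $B_0=-\operatorname{av}\Xi\tilde D_0\Xi'$.

By (9), $\|\operatorname{av}\Xi Y\|^2\le\operatorname{av}\|Y\|^2$ for any matrix function $Y(\zeta)$, and similarly for right multiplication by $\Xi'$. Hence $\|B\|\le2\|\tilde D\|$, and $J$ has rank $p$. Since $J^T(\eta_i-\bar\eta_{(i)})$ is a linear function of $\hat\pi_i$, the first assertion follows.

Apply Lemma 4 to $Y_i=n^{-1}\Xi\,\Omega^{1/2}(\eta_i\eta_i^T-W)\Omega^{1/2}$, and to the same expression with $\Xi'$. To do so, list the real and imaginary parts of the Fourier coefficients in $\zeta$ side by side as columns. By (2) and (9), $\tau\lesssim\varepsilon$.

Also $\|\hat A\|=O_P(p)$ and $\|R\|=\|\sum y_iZ_i-\mathcal S\hat A\|=O_P(p)$. Together with (8), this gives
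$$\operatorname{av}\|R\,\Xi\tilde D\|^2+\operatorname{av}\|\tilde D\Xi'\hat A\|^2=O_P(\varepsilon^2s^2),$$
and the same bound for $\tilde D_0$. The bounds on $RB$ and $B\hat A$ follow from (10) and the identity $\tilde D(I+K\tilde D)^{-1}=(I+\tilde DK)^{-1}\tilde D$. The bounds for $B_0$ follow in the same way.

In the trace, the last term of (10) contributes $O_P(\varepsilon^2s^2)$. Replacing $\tilde D$ by $\tilde D_0$ in the other term costs $O_P(p^2r_p/n)=o_P(p)$. ∎

A norm bound is not sufficient for the remaining first order term, so we use cancellation.

**Lemma 6.** $\operatorname{tr}(RB_0\hat A)=o_P(s^2)$.

**Proof.** *General scores.* Here $s^2=p+p^4/n$. Put
$$A_i=y_iL^{-1}z_i,\quad R_i=y_iZ_i-(E\mathcal S)A_i,\quad A_0=\sum A_i,\quad R_0=\sum R_i.$$
Lemma 3(a) gives $\|\hat A-A_0\|=O_P(s)$. Next,
$$R-R_0=-\mathcal S(\hat A-A_0)-\sum_{i,j}(Z_i\otimes Z_i-EZ_i\otimes Z_i)A_j.$$
The terms with $i\ne j$ form a degenerate U-statistic with second moment $O(p^4/n)$. On the diagonal,
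$$\Big\|\sum Z_i\langle z_i,A_i\rangle\Big\|^2\le\|\mathcal S\|_{op}\sum\langle z_i,A_i\rangle^2=O_P(p^4/n),$$
and $\sum(EZ_i\otimes Z_i)A_i=O_P(p/n)$. Therefore $\|R-R_0\|=O_P(s)$. By Lemma 5,
$$\operatorname{tr}(RB_0\hat A)=\operatorname{tr}(R_0B_0A_0)+O_P(\varepsilon s^2).$$

Write $B_0=\sum B_m$, where $B_m$ has entries $n^{-1}\gamma_{kl}\eta_{mk}\eta_{ml}$. The matrices $R_i$ and $A_i$ satisfy (2), and $E\|B_m\|^4\lesssim\varepsilon^4/n^2$. If $i,m,j$ are not all equal, then
$$E\{\operatorname{tr}(R_iB_mA_j)\}^2\lesssim p^2\varepsilon^2/n^3.\tag{11}$$
To see this, first integrate over an index that occurs only once. If it is $i$ or $j$, use (2) and the Cauchy–Schwarz inequality. If it is $m$, use $\sum\gamma_{kl}^2W_kW_l\le r_p^2$ and
$$E(A_jR_i)_{lk}^2\le E|A_j\varphi_l|^2|PR_i\varphi_k|^2\lesssim p^2/n^2.$$

Terms with three distinct indices are uncorrelated unless their index sets agree, so their sum is $O_P(p\varepsilon)$. If exactly two indices agree, fix the repeated one. The sum over the third has $L^2$ norm $\lesssim p\varepsilon/n$ by (11), giving $O_P(p\varepsilon)$ in total. The terms with $i=m=j$ sum to $O_P(\varepsilon p^2/\sqrt n)$ by Hölder's inequality. All these quantities are $o_P(p)$.

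*Independent scores.* Here $s^2\asymp p$. Condition on all $\pi_i=P\eta_i$, which determine $e$ and $\hat A$. With $\Upsilon_k=\operatorname{diag}(\gamma_{kl})_{l\le p}$,
$$\operatorname{tr}(RB_0\hat A)=\frac1n\sum_{k>p}W_k\sum_{i,j}e_iw_i(\pi_i^T\hat A\Upsilon_k\pi_j)\,\xi_{ik}\xi_{jk}.$$
The conditional variance is at most a constant times
$$\frac{r_p^2}n\,\|\hat A\|^2\,\Big\|\frac1n\sum\pi_j\pi_j^T\Big\|_{op}\Big\|\sum e_i^2w_i^2\pi_i\pi_i^T\Big\|_{op}.$$
Since $w_i(u^T\pi_i)^2=\langle z_i,uu^T\rangle+w_i$ for unit $u\in\mathbb R^p$, the last norm is at most $(\sum w_i^2\rho_i^4)^{1/2}(\|\mathcal S\|_{op}^{1/2}+1)=O_P(1)$. The conditional variance is thus $O_P(\varepsilon^2p^2)$.

Put $\Upsilon=\sum_{k>p}W_k\Upsilon_k$, so that $\|\Upsilon\|_{op}\le r_p$. The normal equations give $\sum e_iw_i\pi_i\pi_i^T=\delta\hat A+(e^Tw)I_p$, and $|e^Tw|\le\sqrt n$. The conditional mean is therefore
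$$n^{-1}\{\delta\operatorname{tr}(\hat A^2\Upsilon)+(e^Tw)\langle\hat A,\Upsilon\rangle\}.$$
Lemma 2 gives $\langle\hat A,\Upsilon\rangle=O_P(\sqrt{1+\beta}\,\sqrt p\,r_p)=O_P(pr_p)$. Hence the conditional mean is $O_P(\varepsilon p)$. ∎

For $A\in\mathbb S$ define $\hat x(A)\in\mathbb R^n$ by
$$\hat x(A)_i=w_i\{(\eta_i-\bar\eta_{(i)})^TJAJ^T(\eta_i-\bar\eta_{(i)})-\operatorname{tr}(WJAJ^T)\}.$$
Let $\hat H$ be the orthogonal projection on the range of $\hat x$. The last lemma transfers the expansion of $Q$ to $\hat H$.

**Lemma 7.** $y^T\hat Hy=Q+o_P(s^2)$.

**Proof.** Write $\hat x(A)=(\langle z_i,A\rangle)_i+\Delta(A)$, where $\Delta=\Delta_1+\Delta_2$ and
$$\Delta_1(A)_i=\langle Z_i,JAJ^T-A\rangle,\qquad\Delta_2(A)_i=-w_i(2\eta_i-\bar\eta_{(i)})^TJAJ^T\bar\eta_{(i)}.$$
We claim that
$$\sup_{\|A\|=1}|\Delta(A)|=o_P(1),\qquad|\Delta(\hat A)|=o_P(s),\tag{12}$$
$$\sup_{\|A\|=1}|e^T\Delta(A)|=o_P(s),\qquad e^T\Delta(\hat A)=o_P(s^2).\tag{13}$$

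For $\Delta_1$ these follow from Lemmas 1, 5 and 6, because
$$|\Delta_1(A)|\le\|\mathcal S\|_{op}^{1/2}(2+\|B\|)\|BA\|,\qquad e^T\Delta_1(A)=2\operatorname{tr}(RBA)+\langle RB,BA\rangle.$$

For $\Delta_2$, note that the sample means of the $\eta_i$ have norm $O_P(\sqrt{p/n})$. Lemma 1(b) gives $|\Delta_2(A)|=O_P(\sqrt{p/n})\|A\|$ uniformly in $A$. Applying Lemma 2 to the coordinates of $w_i\eta_i1\{i\in I_a\}$ gives $|\sum_{I_a}e_iw_i\eta_i|=O_P(s)$. Also $|\sum_{I_a}e_iw_i|\le\sqrt n$. Hence $|e^T\Delta_2(A)|=O_P(s\sqrt{p/n})\|A\|$ uniformly in $A$. Since $\|\hat A\|=O_P(p)$ and $p^2=o(n)$, the claim follows.

We have $y-\hat x(\hat A)=e-\Delta(\hat A)$ and $|y|^2-Q=|e|^2+\delta\|\hat A\|^2$. Consequently,
$$y^T\hat Hy-Q=2e^T\Delta(\hat A)-|\Delta(\hat A)|^2+|\hat H(e-\Delta(\hat A))|^2+\delta\|\hat A\|^2.$$
By Lemma 1(a) and (12), with probability tending to one $|\hat x(A)|\gtrsim\|A\|$ for all $A$. Moreover, $e^T\hat x(A)=\delta\langle\hat A,A\rangle+e^T\Delta(A)$. Thus $|\hat He|=o_P(s)$ by (13), and all four terms are $o_P(s^2)$. ∎

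**Proof of Theorem 1.** By (1), Lemma 5 and $\sum w_i=0$,
$$\hat T=\sup_{x\in\operatorname{range}\hat H}\Big\{2\,\mathbf 1^Tx-|x|^2+\sum_a(\mathbf 1_a^Tx)^2/n_a\Big\}.$$
Write each $(\mathbf 1_a^Tx)^2/n_a$ as $\sup_{t_a}(2t_a\mathbf 1_a^Tx-n_at_a^2)$ and maximize over $x$ first. With the $2\times2$ matrix $\hat{\mathbf Q}=(\mathbf 1_a^T\hat H\mathbf 1_b)$, we obtain
$$\hat T=f(\hat{\mathbf Q}),\qquad f(\mathbf Q)=\sup_{t\in\mathbb R^2}\{(\mathbf 1+t)^T\mathbf Q(\mathbf 1+t)-Nt_1^2-Mt_2^2\}.\tag{14}$$
For matrices of norm $O(d)$ the maximizer is $O(d/n)$. For two such matrices, therefore,
$$f(\mathbf Q)-f(\mathbf Q')=\mathbf 1^T(\mathbf Q-\mathbf Q')\mathbf 1+O(\|\mathbf Q-\mathbf Q'\|\,d/n).\tag{15}$$

Put $\hat Q=\mathbf 1^T\hat H\mathbf 1$. Lemmas 3 and 7 give $\|\hat{\mathbf Q}\|=O_P(d)$ and
$$\hat Q=d+U+b+o_P(p+p^4/n).$$
If $p^3/n\to0$, then (15) with $\mathbf Q'=0$ yields $\hat T=d+U+o_P(p)$. Lemma 3(c) proves sufficiency.

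Taking $t_1=t_2=\hat Q/n$ in (14) shows that
$$\hat T\ge\hat Q+\hat Q^2/n.\tag{16}$$
If $p^3/n$ is bounded away from zero, then $p\to\infty$ and $\hat Q/d\to1$ in probability. Using $b\ge-o(p^4/n)$, we get
$$\frac{\hat T-d}{\sqrt{2d}}\ge\frac U{\sqrt{2d}}+(1+o_P(1))\frac{p^3}{4n}.$$
This proves the bound on the rejection probability. Applied to subsequences, it also proves necessity. ∎

**Proof of Theorem 2.** Now $\beta=o(p)$. Let $\mathbf Q_0=\operatorname{diag}(\psi_1(d_*),\psi_2(d_*))$. Lemmas 3 and 7, applied to the three choices of $y$, give
$$\|\hat{\mathbf Q}-\mathbf Q_0\|=O_P(p),\qquad\mathbf 1^T(\hat{\mathbf Q}-\mathbf Q_0)\mathbf 1=U+o_P(p),$$
where $U$ corresponds to $y=\mathbf 1$. Direct maximization gives
$$f(\mathbf Q_0)=\sum_a\frac{\psi_a(d_*)}{1-\psi_a(d_*)/n_a}=(1-\theta)d_*+\theta d_*=d_*.$$
By (15), $\hat T=d_*+U+o_P(p)$. Since $\Psi'=1+o(1)$ on $[0,O(d)]$, we obtain $\Psi(\hat T)=d+U+o_P(p)$, and Lemma 3(c) applies. The last assertion follows from $d_*-d\sim\kappa d^2/n$. ∎

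**Proof of Theorem 3.** (ii) Condition on the basis. The $\hat\pi_i$ are then an invertible linear image of $\eta_i-\bar\eta_{(i)}$, where now $\eta_i=V^T\xi_i$ and $V$ has $p$ orthonormal columns. These vectors satisfy Assumption A with the same constants.

Take $W=P=J=I_p$. Lemmas 1–3 hold as proved. In Lemma 7 we have $\Delta_1=0$, so Lemmas 4–6 are not needed. All estimates are uniform in $V$, and the preceding two proofs apply.

(i) Consider the orthogonal maps of $\mathbb R^n$ that fix $\mathbf 1_1$ and $\mathbf 1_2$. Acting on the $n$ centered curves, they preserve both the joint law and $\hat C_\circ$. The $n\times p$ matrix with rows $\hat\pi_i^T$ has rank $p$ almost surely. Its column space is therefore uniformly distributed among the $p$-dimensional subspaces of $\{\mathbf 1_1,\mathbf 1_2\}^\perp$.

By (1), $\hat T$ depends only on this column space, so its law does not depend on $C$. We may thus take $C$ of rank $p$, in which case the $\hat\varphi_j$ span a deterministic space. Part (ii) then covers $p^2/n\to0$.

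It remains to disprove the chi-square approximation along subsequences with $d/n\to c\in(0,1]$. Use a fixed penalty $\delta\in(0,1)$, so that $\|G\|_{op}\le1/\delta$, and take $y=\mathbf 1$. The derivations of (5) and (6) remain valid, with $\beta=p^3/n$ and constants depending on $\delta$. By (4), $\operatorname{Var}Q=O(n)$. Hence
$$Q=d-\delta x_0/2+o_P(n)=\Psi(x_0)+o_P(n).$$
Use the first expression if $x_0\le n/\sqrt\delta$, and the second otherwise. Both give $Q\ge d-c'n\sqrt\delta-o_P(n)$, with $c'$ independent of $\delta$.

Also $|\Delta_2(\hat A)|=O_P(\sqrt p)$, so $\hat Q\ge n-|e-\Delta_2(\hat A)|^2\ge Q-o_P(n)$. As $\delta$ is arbitrary, (16) yields $\hat T\ge d+c^2n-o_P(n)$. The rejection probability tends to one.

(iii) Let $C$ have rank two with $\lambda_1=\lambda_2=1$. Take Gaussian scores in the first population and i.i.d. uniform scores in the second. Give a symmetric $2\times2$ matrix $A$ the coordinates
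$$\big((A_{11}+A_{22})/2,\ (A_{11}-A_{22})/2,\ A_{12}\big).$$
Let $(Y_0,Y_1,Y_2)$ be the Gaussian limit of the coordinates of $\sqrt{NM/n}(\hat C-\hat C^*)$, with variances $\sigma_0^2,\sigma_1^2,\sigma_2^2$. Let $(V_1,V_2)$ be the joint limit of the last two coordinates of $\sqrt n(\hat C_\circ-I)$. These five variables are uncorrelated except for $Y_1$ and $V_1$, whose correlation $\varrho$ is nonzero because the kurtoses differ.

Put $u=V/|V|$ and $v(u)=\sigma_0^2+u_1^2\sigma_1^2+u_2^2\sigma_2^2$. Both statistics converge in law to $T_\infty=(Y_0+u_1Y_1+u_2Y_2)^2/v(u)$, and
$$ET_\infty=1+\varrho^2\sigma_1^2\,E\Big[\frac{u_1^2}{v(u)}\Big(\frac{V_1^2}{EV_1^2}-1\Big)\Big].$$
Given $V_2\neq0$, the ratio $u_1^2/v(u)$ is strictly increasing in $V_1^2$. Hence $ET_\infty>1$, and $T_\infty$ is not $\chi^2_1$. ∎

**Proof of Theorem 4.** Let $P_k$ project on the first $k$ eigenfunctions of $\Theta C+(1-\Theta)C^*$. The kernel of this operator lies in the kernel of $C-C^*$. We can therefore fix $k$ such that the $k$th eigenvalue exceeds the next one and $P_k(C-C^*)P_k\ne0$.

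The empirical projection $\hat P_k$ is consistent. Thus, for $A=\hat P_k(\hat C-\hat C^*)\hat P_k$, the norm $\|A\|$ converges in probability to a positive constant. For $p\ge k$, use multiples of the quadratic form $A$ in (1). The linear term is proportional to $\|A\|^2$. The quadratic term is at most $\|A\|^2$ times a weighted average of empirical fourth moments of the norms of the centered curves.

It follows that, for some $c>0$, both $\hat T$ and $\Psi(\hat T)$ exceed $cn$ with probability tending to one. The critical value is $O(d)=o(n)$. ∎

## References

Boente, G., Rodriguez, D. & Sued, M. (2018). Testing equality between several populations covariance operators. *Ann. Inst. Statist. Math.* **70**. arXiv:1404.7080.

Fremdt, S., Horváth, L., Kokoszka, P. & Steinebach, J. G. (2011). Testing the equality of covariance operators in functional samples. arXiv:1104.4049.

Fremdt, S., Horváth, L., Kokoszka, P. & Steinebach, J. G. (2014). Functional data analysis with increasing number of projections. *J. Multivariate Anal.* **124**. arXiv:1302.6102.

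He, Y., Meng, B., Zeng, Z. & Xu, G. (2021). On the phase transition of Wilks' phenomenon. *Biometrika* **108**. arXiv:2008.05974.

Jirak, M. & Wahl, M. (2023). Relative perturbation bounds with applications to empirical covariance operators. *Adv. Math.* **412**. arXiv:1802.02869.

Läuter, J., Glimm, E. & Kropf, S. (1998). Multivariate tests based on left-spherically distributed linear scores. *Ann. Statist.* **26**, 1972–1988.

Li, Y., Pan, G. & Zhou, W. (2026). When is Hotelling's $T^2$ asymptotically $F$-distributed? arXiv:2610.12903.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* **166**. Cited as in arXiv:1312.2903, Theorem 3.1.

Pan, G. M. & Zhou, W. (2011). Central limit theorem for Hotelling's $T^2$ statistic under large dimension. *Ann. Appl. Probab.* **21**. arXiv:0802.0082.

Panaretos, V. M., Kraus, D. & Maddocks, J. H. (2010). Second-order comparison of Gaussian random functions and the geometry of DNA minicircles. *J. Amer. Statist. Assoc.* **105**, 670–682.

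Paparoditis, E. & Sapatinas, T. (2016). Bootstrap-based testing of equality of mean functions or equality of covariance operators for functional data. *Biometrika* **103**.

Tikhomirov, K. (2018). Sample covariance matrices of heavy-tailed distributions. *Int. Math. Res. Not.* Cited as in arXiv:1606.03557, Theorem 1.

Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.

Zhou, Y., Yang, J. & Yao, F. (2025). Covariance test for discretely observed functional data: when and how it works? arXiv:2507.04962.
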